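\documentclass[reqno,10pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}
\newcommand{\R}{\mathbb R}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[Zermelo navigation in any signature]{Short proofs for Zermelo navigation in any signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Javaloyes and Vit\'orio described the geodesics and the flag curvature of the translation of a conic pseudo-Finsler metric by a homothetic vector field. We obtain both descriptions from a single variation of geodesics. The first variation formula identifies the new geodesics, and the curvature is read off by substituting one Jacobi equation into the other. The argument is the same for all signatures and for mild or strong winds. We also characterize the metrics with zero Matsumoto tensor by direct differentiation, without affine differential geometry.
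\end{abstract}

\maketitle

\section{Introduction}

In Zermelo's navigation problem, a wind $W$ is added to each of the unit velocities of a metric $F$. The translated velocities form the indicatrix of a new metric $\hat F$, whose geodesics solve the problem \cite{BRS04}. Javaloyes and Vit\'orio \cite{JV} studied this construction when $F$ is a conic pseudo-Finsler metric and the wind has arbitrary strength. Our purpose is to give a simpler proof of their curvature formula, Theorem \ref{thmcurvature} below, and of the two theorems that accompany it. All our references to \cite{JV} are to the version of December 2014.

In \S\ref{secmatsumoto} we consider the extension to any signature of the theorem of Matsumoto and H\=oj\=o \cite{MaHo78}.

\begin{thm}\label{thmmatsumoto}
Let $F$ be a conic pseudo-Finsler metric in dimension $n\geq3$, with connected domain in each tangent space. Its Matsumoto tensor vanishes if, and only if, at every point
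\begin{equation}\label{RK}
F=\beta\pm\sqrt a\qquad\text{or}\qquad F=a/\beta,
\end{equation}
where $a$ is a quadratic form and $\beta$ is a linear form.
\end{thm}

\noindent This is \cite[Theorem 1.1]{JV} with two corrections, both necessary: a sign has to be removed from the Matsumoto tensor, and paraboloids have to be admitted as indicatrices (see \S\ref{seccomparison}). The proof in \cite{JV}, which follows Mo and Huang \cite{MoHu10}, passes to the Blaschke normal of the indicatrix and invokes the Maschke--Pick--Berwald theorem; see also \cite{Min} for the Lorentzian case. We need neither. Our mechanism, an integrability condition followed by a Schur argument, is the classical one behind these results (cf. \cite{MaHo78,NoSa94}). It takes only a few lines when applied to the function $F|\det g|^{-1/(n+1)}$.

In \S\ref{secwind} we assume that $W$ is homothetic. That is, its local flow $\psi_t$ preserves the domain of $F$ and
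\begin{equation}\label{homothetic}
F\circ d\psi_t=e^{-\sigma t}F
\end{equation}
for a constant $\sigma$. We put $f(t)=\int_0^te^{\sigma s}ds$ and let $\hat F$ be any translation of $F$ by $W$, straight or reverse (Definition \ref{deftranslation}). The next two statements are \cite[Theorems 1.2 and 1.3]{JV}.

\begin{thm}\label{thmgeodesics}
Near $t=0$, the unit speed geodesic of $\hat F$ with initial velocity $u$ is
\[\hat\gamma(t)=\psi_t\bigl(\gamma(f(t))\bigr),\]
where $\gamma$ is the unit speed geodesic of $F$ with initial velocity $u-W$. If $F$ is geodesically complete, $W$ is complete and the translation is maximal, then $\hat F$ is geodesically complete.
\end{thm}

\begin{thm}\label{thmcurvature}
Let $u$ be in the domain of $\hat F$ and put $v=u/\hat F(u)-W$. Let $\Pi={\rm span}\{u,w\}$ be a $\hat g_u$-nondegenerate plane, with $\hat g_u(u,w)=0$. Then $\tilde\Pi={\rm span}\{v,w\}$ is a $g_v$-nondegenerate plane and
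\[K_{\hat F}(u,\Pi)=K_F(v,\tilde\Pi)-\tfrac14\sigma^2.\]
\end{thm}

\noindent For Finsler metrics and mild winds these results go back to \cite{Rob07,HuMo11} and \cite{BRS04,MoHu07}, respectively. The proof in \cite{JV} uses Legendre duality, a decomposition of Hamiltonian flows and the theory of fanning curves \cite{AD}. A recent approach through spacetimes, which gives the flag curvature of Randers metrics for arbitrary winds, is \cite{IJM}.

The simplest earlier proof known to us, and the closest to ours, is that of Xu, Matveev, Yan and Zhang \cite{XMYZ}, which extends the argument of Foulon and Matveev \cite{FM} for Killing fields. It is written for Finsler metrics, and its authors remark that it adapts to the pseudo-Finsler case. We take from these two papers the idea of carrying orthogonal Jacobi fields by $d\psi_t$, and the observation that they remain orthogonal. The remaining steps in \cite{XMYZ} are to identify the geodesics by their minimizing property, to compute $g_{\dot\gamma}(\dot\gamma,W)$ along a geodesic, to compare the two fundamental tensors along the whole geodesic, and to express the flag curvature as a maximum over Jacobi fields.

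None of these four steps is needed for Theorem \ref{thmcurvature}. The preservation of orthogonality already forces $\hat\gamma$ to be a geodesic. The two Jacobi equations then determine the matrix of $d\psi_t$ in parallel frames, and with it the whole curvature operator, so the fundamental tensors are compared only at the initial point. The substitution involved is Liouville's classical transformation of a second order equation, whose counterpart in \cite{JV} is the Schwarzian rule of \cite{AD}. The principle that Jacobi fields determine parallel transport and curvature was used by Ivanov and Lytchak \cite{IL} for affinely equivalent metrics.

The last section, \S\ref{secconsequences}, records what the operator form of the result gives in addition.

\section{Pseudo-Finsler metrics and their translations}

\subsection{Pseudo-Finsler metrics}
Let $M$ be a manifold of dimension $n$ and $A\subset TM\setminus0$ an open conic set. A {\it (conic) pseudo-Finsler metric} is a smooth function $F:A\to(0,\infty)$, positively homogeneous of degree one, whose fundamental tensor $g_v$, the fiber Hessian of $\frac12F^2$ at $v$, is nondegenerate for all $v\in A$. Its indicatrix is the hypersurface $\Sigma=\{F=1\}$. For $v\in\Sigma_p=\Sigma\cap T_pM$ we write
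\[\theta_v=g_v(v,\cdot),\qquad N_v=\ker\theta_v.\]
By homogeneity, $\theta_v$ is the fiber derivative of $F$ at $v$ and $\theta_v(v)=1$. Thus $N_v$ is both the $g_v$-orthogonal complement of $v$ and the tangent space $T_v\Sigma_p$.

\subsection{Translations}
Objects associated with $\hat F$ will carry a hat.

\begin{defi}\label{deftranslation}
A pseudo-Finsler metric $\hat F$ is a {\it translation} of $F$ by a vector field $W$ if $\hat\Sigma$ is an open subset of $\Sigma+W$. For $v\in\Sigma$ put $\lambda(v)=\theta_v(v+W)$. The translation is {\it straight} where $\lambda>0$ and {\it reverse} where $\lambda<0$. It is {\it maximal} if $\hat\Sigma-W$ is a union of connected components of $\{v\in\Sigma:\lambda(v)\neq0\}$.
\end{defi}

\noindent The translations constructed in \cite[\S2]{JV} are the maximal ones. This convention is implicit in the completeness statement there, since completeness can be destroyed by shrinking the domain.

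\begin{lemma}\label{lemmatangent}
If $u=v+W\in\hat\Sigma$, then $\hat N_u=N_v$, $\lambda(v)\neq0$, and $\hat g_u=g_v/\lambda(v)$ on $N_v$.
\end{lemma}

\begin{proof}
Translating a hypersurface does not change its tangent spaces, so $\hat N_u=N_v$. Hence $\theta_v$ is a nonzero multiple of $\hat\theta_u$, and evaluation at $u$ gives $\theta_v=\lambda(v)\hat\theta_u$. Let $c$ be a curve in $\hat\Sigma_p$ with $c(0)=u$ and $c'(0)=w$. Differentiating $\hat F(c)^2=1=F(c-W)^2$ twice, we get $\hat g_u(w,w)=-\hat\theta_u(c''(0))$ and $g_v(w,w)=-\theta_v(c''(0))$. The claim follows by polarization.
\end{proof}

\section{Quadric indicatrices and Matsumoto tensor}\label{secmatsumoto}

In this section we work in one tangent space $V$, where $F$ is defined on a connected open cone $A$. We denote by $\partial^k$ the $k$-th derivative in $V$, and by subscripts the derivatives along constant vectors.

\subsection{The Matsumoto tensor}
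Put $H=\partial^2F$. Since $g=FH+dF\otimes dF$ is nondegenerate and $H_v(v,\cdot)=0$, the kernel of $H_v$ is exactly $\R v$. For a one-form $b$ and a symmetric bilinear form $S$, write
\[(b\odot S)(X,Y,Z)=b(X)S(Y,Z)+b(Y)S(X,Z)+b(Z)S(X,Y).\]
The angular metric, the Cartan tensor and its $g$-trace are
\[h=FH,\qquad C=\tfrac12\partial g=\tfrac12\bigl(F\partial^3F+dF\odot H\bigr),\qquad I=\tfrac12\,d\log|\det g|,\]
and the {\it Matsumoto tensor} is ${\rm M}=C-\frac1{n+1}I\odot h$.

For a function $\rho$ on $A$, let $T(\rho)=\rho\,\partial^3F+d\rho\odot H$. The formulas above and the Leibniz rule give
\begin{align}
T(\rho)&=(2\rho/F)\,{\rm M}&&\text{if }\rho=F|\det g|^{-1/(n+1)},\label{TM}\\
2T(\kappa F+\beta)&=\partial^3(\kappa F^2+2\beta F)&&\text{if $\kappa\in\R$ and $\beta\in V^*$}.\label{TQ}
\end{align}

\subsection{Proof of Theorem \ref{thmmatsumoto}}
Assume that ${\rm M}=0$ and take $\rho$ as in \eqref{TM}; it is positive and homogeneous of degree one. Then $T(\rho)(X,X,Z)=0$, that is,
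\[\rho F_{XXZ}+2\rho_XF_{XZ}+\rho_ZF_{XX}=0.\]
Differentiate along $Y$ and antisymmetrize in $Y,Z$. All terms cancel except
\[\rho_{XY}F_{XZ}-\rho_{XZ}F_{XY}=0.\]
Both $\partial^2\rho$ and $H$ descend to $V/\R v$, where $H$ is nondegenerate. The last equation says that every nonzero vector of this quotient is an eigenvector of $H^{-1}\partial^2\rho$. Hence $\partial^2\rho=\kappa H$ for a smooth function $\kappa$.

The symmetry of $\partial^3\rho$ now gives $d\kappa\wedge H(X,\cdot)=0$ for all $X$. As $H$ has rank $n-1\geq2$, the function $\kappa$ is constant. So $\rho=\kappa F+\beta$, where $\beta$ is affine and, by homogeneity, linear. By \eqref{TQ}, the function $Q=\kappa F^2+2\beta F$ has zero third derivative, so it is a quadratic form. If $\kappa=0$, then $\beta=\rho>0$ and $F=Q/(2\beta)$. Otherwise $\kappa F+\beta=\rho=\sqrt{\kappa Q+\beta^2}$. In either case $F$ has the form \eqref{RK}.

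Conversely, assume \eqref{RK}, with $a>0$ on $A$ in the first case and $\beta\neq0$ on $A$ in the second. Then $F^2-2\beta F$, respectively $\beta F$, is a quadratic form. By \eqref{TQ}, $T(\rho)=0$ for the nowhere zero function $\rho=F-\beta$, respectively $\rho=\beta$. Therefore $C=b\odot h$ with $b=\frac12d\log|F/\rho|$. Since $b_v(v)=0$, taking the $g$-trace gives $I=(n-1)b+2b$, and so ${\rm M}=0$.\qed

\subsection{Comparison with the original statement}\label{seccomparison}
The indicatrix of \eqref{RK} lies in the quadric $a-\beta^2+2\beta=1$, respectively $a=\beta$. Let $q=a-\beta^2$, respectively $q=a$, be its quadratic part. The {\it pseudo-Randers-Kropina} metrics of \cite{JV} are those in \eqref{RK} with $a$ nondegenerate and $a(B)\neq1$, respectively $a(B)\neq0$, where $B$ is the vector $a$-dual to $\beta$.

This condition means exactly that $q$ is nondegenerate. In the first case, $a$ is always nondegenerate, because its radical lies in $\ker H_v=\R v$ while $a(v)>0$; moreover $\det q=(1-a(B))\det a$. In the second case, if $a$ is nondegenerate and $a(B)=0$, then $F(v+tB)=F(v)+2t$, so that $B\in\ker H_v$ for all $v$, which is impossible.

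For nondegenerate $q$, completing the square turns the two quadrics into $\delta q(v+B/\delta)=1$, with $\delta=1-a(B)$, and $4q(v-B/2)/a(B)=1$. So Theorem \ref{thmmatsumoto} gives the conclusion of \cite{JV}, including the description of $F$ as a translation of a semi-Riemannian metric, at every point where the quadric has a unique centre.

\begin{rem}
The two corrections cannot be avoided.
\begin{enumerate}[(i)]
\item The norm $F=|v|+v_1$, on $\R^n$ minus the ray where it vanishes, has positive definite $g$ and ${\rm M}=0$. Its indicatrix is the paraboloid $2v_1=1-v_2^2-\dots-v_n^2$, which lies in no other quadric. Hence $F$ is not pseudo-Randers-Kropina in the above sense.
\item When $g$ has odd index, \cite{JV} uses $C+\frac1{n+1}I\odot h$ in place of ${\rm M}$. This tensor has trace $2I$, so it vanishes only if $C=0$. It is therefore nonzero for the pseudo-Randers norm $\sqrt{v_1^2+v_2^2-v_3^2}+v_1/2$, which has index one near $(1,0,0)$.
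\end{enumerate}
\end{rem}

\section{Geodesics and flag curvature under a homothetic wind}\label{secwind}

\subsection{Variations by unit speed curves}
Let $D$ be the Chern covariant derivative along a curve $c$ with $\dot c\in A$, taken with reference vector $\dot c$. Geodesics are the solutions of $D\dot c=0$. We use only the following textbook facts, which hold for conic metrics of any signature \cite[\S\S2--3]{JS}.
\begin{enumerate}[(a)]
\item The rule $g_{\dot c}(X,Y)'=g_{\dot c}(DX,Y)+g_{\dot c}(X,DY)$ holds if $c$ is a geodesic or if $X=\dot c$. A variation $c_s$ of $c$ with variation field $J$ satisfies $\frac12\partial_sF(\dot c_s)^2|_{s=0}=g_{\dot c}(\dot c,DJ)$.
\item The variation field of a variation by geodesics satisfies $D^2J+R_{\dot c}J=0$, where $R_v$ is the Jacobi operator. For $v\in\Sigma$ and $w\in N_v$ with $g_v(w,w)\neq0$, the flag curvature is
\[K_F(v,{\rm span}\{v,w\})=g_v(R_vw,w)/g_v(w,w),\]
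and it does not change when the flagpole is rescaled by a positive factor.
\end{enumerate}
As noted in \cite{JV}, the definition of flag curvature by fanning curves agrees with this one; see \cite{DV} for a proof.

By (a), every variation by unit speed curves satisfies
\begin{equation}\label{firstvariation}
\bigl(\theta_{\dot c}(J)\bigr)'=g_{\dot c}(D\dot c,J).
\end{equation}
Also by (a), the hyperplanes $N_{\dot\gamma}$ are parallel along a unit speed geodesic $\gamma$. A field along a unit speed curve $c$ will be called {\it normal} if it takes values in $N_{\dot c}$.

\begin{lemma}\label{lemmavariation}
Let $\gamma$ be a unit speed geodesic and fix an instant $r$. Near $r$, there are variations of $\gamma$ by unit speed geodesics whose variation field $J$ is normal and has any prescribed values $J(r),DJ(r)\in N_{\dot\gamma(r)}$. In particular, $R_{\dot\gamma}$ preserves $N_{\dot\gamma}$.
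\end{lemma}

\begin{proof}
Moving $\dot\gamma(r)$ in $\Sigma$ produces a space of Jacobi fields of dimension $\dim\Sigma=2n-1$. For each of them $\theta_{\dot\gamma}(J)$ is constant by \eqref{firstvariation}, so the normal ones form a subspace of dimension at least $2n-2$. The map $J\mapsto(J(r),DJ(r))$ sends this subspace injectively, hence onto, $N_{\dot\gamma(r)}\times N_{\dot\gamma(r)}$. Finally, $R_{\dot\gamma}J=-D^2J$ is normal.
\end{proof}

\subsection{Proof of Theorems \ref{thmgeodesics} and \ref{thmcurvature}}\label{secproof}
Let $\gamma$ be a unit speed geodesic of $F$ and $\hat\gamma(t)=\psi_t(\gamma(f(t)))$. Then
\[\dot{\hat\gamma}(t)=v(t)+W,\qquad v(t):=e^{\sigma t}d\psi_t\bigl(\dot\gamma(f(t))\bigr).\]
By \eqref{homothetic}, the fiberwise linear map $e^{\sigma t}d\psi_t$ preserves $\Sigma$. Hence $v(t)\in\Sigma$, and $d\psi_t$ maps $N_{\dot\gamma(f(t))}$ onto $N_{v(t)}$. We work on the open set of instants at which $v(t)+W\in\hat\Sigma$. There $\hat\gamma$ has unit $\hat F$-speed and, by Lemma \ref{lemmatangent}, we have an isomorphism
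\begin{equation}\label{normalmap}
d\psi_t:N_{\dot\gamma(f(t))}\longrightarrow\hat N_{\dot{\hat\gamma}(t)}.
\end{equation}
Fix such an instant $t_0$, and take a variation $\gamma_s$ as in Lemma \ref{lemmavariation}, with $r=f(t_0)$. Near $t_0$ and for small $s$, the curves $\hat\gamma_s(t)=\psi_t(\gamma_s(f(t)))$ have unit $\hat F$-speed. Their variation field
\[\hat J(t)=d\psi_t\bigl(J(f(t))\bigr)\]
is normal, by \eqref{normalmap}.

\medskip\noindent{\it Geodesics.}
Since $\hat J$ is normal, \eqref{firstvariation} for $\hat F$ gives $\hat g_{\dot{\hat\gamma}}(\hat D\dot{\hat\gamma},\hat J)=0$. Here $\hat J(t_0)$ is an arbitrary normal vector. Also, $\hat D\dot{\hat\gamma}$ is orthogonal to $\dot{\hat\gamma}$, because the speed is constant. By nondegeneracy, $\hat D\dot{\hat\gamma}(t_0)=0$. Thus $\hat\gamma$ is a geodesic. Its initial velocity is $\dot\gamma(0)+W$, which proves the first part of Theorem \ref{thmgeodesics}.

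\medskip\noindent{\it Curvature.}
What we have just proved applies to every $\hat\gamma_s$, so $\hat J$ is a Jacobi field of $\hat F$. Normalize $\hat F(u)=1$ and take $\dot\gamma(0)=v=u-W$. Extend one basis of $N_v=\hat N_u$ to a $D$-parallel frame along $\gamma$ and to a $\hat D$-parallel frame along $\hat\gamma$. In these frames, let $y,\hat y$ be the components of $J,\hat J$, let $R,\hat R$ be the matrices of the Jacobi operators, and let $P(t)$ be the matrix of \eqref{normalmap}. Then
\[y''+Ry=0,\qquad \hat y''+\hat R\hat y=0,\qquad \hat y(t)=P(t)\,y(f(t)),\qquad P(0)={\rm Id}.\]
Substitute the third equation into the second, and use the first together with $f'=e^{\sigma t}$:
\[e^{\sigma t}\bigl(2P'+\sigma P\bigr)\,y'(f)+\bigl(P''+\hat RP-e^{2\sigma t}PR(f)\bigr)\,y(f)=0.\]
At any given instant, $y(f)$ and $y'(f)$ are arbitrary, so both coefficients vanish. The first coefficient gives $P$, and then the second gives $\hat R$:
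\begin{equation}\label{operator}
P(t)=e^{-\sigma t/2}\,{\rm Id},\qquad \hat R(t)=e^{2\sigma t}R(f(t))-\tfrac14\sigma^2\,{\rm Id}.
\end{equation}
At $t=0$ this says that $\hat R_u=R_v-\frac14\sigma^2\,{\rm Id}$ on $N_v$.

The vector $w$ lies in $N_v$, where $\hat g_u$ is a nonzero multiple of $g_v$ by Lemma \ref{lemmatangent}. As $\Pi$ is nondegenerate, $\hat g_u(w,w)\neq0$. Hence $g_v(w,w)\neq0$, the plane $\tilde\Pi$ is nondegenerate, and
\[K_{\hat F}(u,\Pi)=\frac{g_v(\hat R_uw,w)}{g_v(w,w)}=K_F(v,\tilde\Pi)-\tfrac14\sigma^2.\]
This proves Theorem \ref{thmcurvature}.

\medskip\noindent{\it Completeness.}
If $F$ and $W$ are complete, then $\hat\gamma$ is defined on $\R$. It remains to see that its velocity stays in $\hat\Sigma$. The unit speed curves $r\mapsto\psi_s(\gamma(s+e^{\sigma s}r))$ form a variation of $\gamma$ with variation field $X(r)=W+(1+\sigma r)\dot\gamma(r)$. By \eqref{firstvariation}, $\theta_{\dot\gamma}(X)$ is constant, equal to $\lambda(v(0))$. Since $1+\sigma f(t)=e^{\sigma t}$ and $d\psi_tW=W$, we have $v(t)+W=d\psi_t(X(f(t)))$. Differentiating \eqref{homothetic} along the fiber gives $\theta_{v(t)}\circ d\psi_t=e^{-\sigma t}\theta_{\dot\gamma(f(t))}$. Therefore
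\[\lambda(v(t))=e^{-\sigma t}\lambda(v(0))\neq0.\]
So $v(t)$ remains in one component of $\{\lambda\neq0\}$, and $v(t)+W\in\hat\Sigma$ for all $t$ if the translation is maximal. This completes the proof of Theorem \ref{thmgeodesics}.\qed

\section{Consequences}\label{secconsequences}

The identities \eqref{operator} contain more than Theorem \ref{thmcurvature}, because they concern the whole Jacobi operator along the whole geodesic. Recall from \cite{FM} that a metric is called {\it locally symmetric} if its Jacobi operator is parallel along every geodesic.

\begin{cor}
Let $\hat F$ be a translation of $F$ by a field satisfying \eqref{homothetic}.
\begin{enumerate}[(i)]
\item The maps $e^{\sigma t/2}d\psi_t$ carry parallel normal fields along $\gamma$ to parallel normal fields along $\hat\gamma$.
\item For $u=v+W\in\hat\Sigma$, the Ricci curvatures satisfy ${\rm tr}\,\hat R_u={\rm tr}\,R_v-\frac{n-1}4\sigma^2$.
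\item If $\sigma=0$ and $F$ is locally symmetric, then so is $\hat F$.
\end{enumerate}
\end{cor}

\begin{proof}
All three claims follow from \eqref{operator}, since $R_vv=0$ and $\hat R_uu=0$.
\end{proof}

\noindent Part (iii) extends \cite[Theorem 2]{FM} to conic metrics of any signature and to winds of any strength.

\end{document}
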